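# A scale-invariant Prodi–Serrin criterion on the density for the compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider strong solutions of the three-dimensional Navier–Stokes equations with pressure $P=a\rho^\gamma$, allowing vacuum. Under an explicit condition on the viscosity ratio, we prove that no singularity forms while
$$\rho\in L^s_tL^q_x,\qquad \frac\gamma s+\frac{3(\gamma+1)}{2q}\le 1,\qquad \frac{3(\gamma+1)}2<q\le\infty .$$
Equality gives the norms invariant under the scaling of the equations. In particular, $P\in L^1_tL^\infty_x$ prevents blow-up. We also extend the viscosity range in which a bound on the density prevents blow-up from $\lambda<29\mu/3$ to $\lambda\le 23.88\mu$.

## 1. Introduction

Let $\Omega=\mathbb R^3$ or $\Omega=\mathbb T^3=\mathbb R^3/\mathbb Z^3$. We study
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=Lu:=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u, \tag{1}$$
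where $\dot f=f_t+u\cdot\nabla f$, $P=a\rho^\gamma$, $a>0$, $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$. Write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, and set
$$\nu=2\mu+\lambda,\qquad \beta=\frac{\gamma+1}2,\qquad q_c=3\beta,\qquad p_c=\frac{3\gamma+1}{\gamma-1}.$$
On $\mathbb R^3$ the system is invariant under the scaling of Lei and Xin [10],
$$(\rho,u)\mapsto\big(R\rho,\;R^{(\gamma-1)/2}u\big)(R^\gamma t,R^\beta x). \tag{2}$$
It preserves $\int\rho^{q_c}$, $\int\rho|u|^{p_c}$, and $\|\rho\|_{L^s_tL^q_x}$ when $\gamma/s+q_c/q=1$.

Let $D^1=\{f\in L^6:\nabla f\in L^2\}$ and fix $r_0\in(3,6]$. A *strong solution* on $[0,T)$ is a solution with $\rho\ge0$ and positive mass such that, on each compact subinterval,
$$\begin{gathered}\rho\in C_t(L^1\cap H^1\cap W^{1,r_0}),\qquad u\in C_tD^1,\qquad \nabla^2u\in C_tL^2\cap L^2_tL^{r_0},\\ u_t\in L^2_tD^1,\qquad \sqrt\rho\,u_t\in L^\infty_tL^2 .\end{gathered}$$
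It *blows up* at $T<\infty$ if
$$\|\rho\|_{H^1\cap W^{1,r_0}}+\|u\|_6+\|\nabla u\|_{H^1}+\|\sqrt\rho\,\dot u\|_2 \tag{3}$$
is not essentially bounded on $(0,T)$. Otherwise it continues past $T$, by the local theory of Cho, Choe and Kim [3] and its periodic version.

### Previous results

The following conditions on the density alone are known to prevent blow-up in three dimensions.

- Sun, Wang and Zhang [13] and Huang, Li and Xin [9]: $\rho\in L^\infty_tL^\infty_x$, if $\lambda<7\mu$.
- Haspot [7], on the torus and without vacuum: $\rho\in L^{\gamma+1}_tL^{(4+\epsilon)\gamma}\cap L^\infty_t(L^{9+\epsilon}\cap L^{3\gamma+3/2})$, if $\lambda=0$. He proposed this as a compressible Prodi–Serrin theorem.
- Wen and Zhu [15]: $\rho\in L^\infty_tL^q$ for a sufficiently large $q$, if $\lambda<29\mu/3$.
- Lei and Xin [10]: $\rho\le C(T-t)^{-\kappa}$ for a sufficiently small $\kappa>0$.

None of these conditions is invariant under (2). To my knowledge, $\lambda<29\mu/3$ is the widest range in which a criterion on the density alone was known. Criteria valid for all viscosities, such as those in [4, 9], also involve the velocity.

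### New results

For $p\ge 3$ put
$$\sigma=\frac{2\sqrt{p-1}}p,\qquad N(p)=\frac{4-\sigma^2+\sigma\sqrt{8+\sigma^2}}{4(1-\sigma)} .$$
The function $N$ is continuous and decreasing. Call $p>3$ **admissible** if $2+\lambda/\mu<N(p)$. Define
$$p_\gamma=\max\{p_c,\,2\gamma+2\}.$$

**Theorem 1.** *Suppose $p_\gamma$ is admissible. A strong solution on $[0,T)$, $T<\infty$, does not blow up at $T$ if*
$$\rho\in L^s(0,T;L^q),\qquad \frac\gamma s+\frac{q_c}q\le1,\qquad q_c<q\le\infty, \tag{4}$$
*or if $\rho\in C([0,T];L^{q_c})$. More precisely, blow-up at $T$ implies both of the following.*

*(a) Whenever $q_c<q\le\infty$ and $\gamma/s+q_c/q=1$,*
$$\liminf_{t\uparrow T}\frac1{|\log(T-t)|}\int_0^t\|\rho(\tau)\|_q^s\,d\tau>0 .$$

*(b) There are times $t_j\uparrow T$ with*
$$\big\|\rho(t_j)\,\mathbf 1_{\{\rho(t_j)^\gamma>c_0/(T-t_j)\}}\big\|_{q_c}>\varepsilon .$$
*Here $c_0,\varepsilon>0$ depend only on $a,\gamma,\mu,\lambda$ and, on $\mathbb T^3$, on the mass and initial energy.*

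The viscosity hypothesis holds in each of these cases:

| Case | Sufficient range |
|---|---|
| Stokes' relation $\lambda=-2\mu/3$ | $1.03\le\gamma\le70$ |
| $\lambda=0$ | $1.18\le\gamma\le12$ |
| $\gamma=7/5$, where $q_c=18/5$ | $\lambda\le0.8\mu$ |
| $\gamma=5/3$, where $q_c=4$ | $\lambda\le1.65\mu$ |

For example, when $\gamma=5/3$ and $\lambda=0$, the condition $\rho\in L^\infty_tL^{4+\epsilon}$ suffices, whereas [7] requires $L^\infty_tL^{9+\epsilon}$.

The second theorem covers every $\gamma>1$ and a wider viscosity range.

**Theorem 2.** *Let $p>3$ be admissible. A strong solution does not blow up at $T<\infty$ if*
$$\rho\in L^\infty\big(0,T;L^{3(p-1)/(p-3)}\big)\cap L^{\gamma p}\big(0,T;L^{3\gamma p/(p+1)}\big). \tag{5}$$
*An admissible $p$ exists whenever*
$$\frac\lambda\mu<N(3)-2=\frac{(7+2\sqrt{10})(3+2\sqrt2)}3-2=23.887\ldots$$

Since mass is conserved, (5) follows from a bound in $L^\infty_tL^q$, where $q$ is the larger of the two spatial exponents. This improves the range in [15], with an explicit exponent. For $\lambda=0$ one may take $p=26$. Then $q=\max\{75/23,\,26\gamma/9\}$, which improves the exponents of [7] for every $\gamma>1$.

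**Corollary 3.** *Let $\Omega=\mathbb R^3$ and $1<\gamma\le(3+\sqrt{33})/4$, and suppose $p_c$ is admissible. There is $\eta=\eta(a,\gamma,\mu,\lambda)>0$ such that every strong solution with*
$$\int\big(\rho_0^{q_c}+\rho_0|u_0|^{p_c}\big)\le\eta$$
*extends globally in time.*

The scale-invariant smallness conditions of Wen [14] and Xu and Zhong [16] need no viscosity restriction, but they involve $\|\rho_0\|_\infty$ and $\|\nabla u_0\|_2$.

**Remarks.**

1. Admissibility is used only in Lemma 4, which holds for every $p$ when $\operatorname{curl}u=0$. For spherically symmetric solutions on $\mathbb R^3$, all three results therefore hold for all physical viscosities.

2. Theorem 1(b) gives $\limsup_{t\uparrow T}(T-t)\|P(t)\|_\infty>0$. Known singularities come arbitrarily close to this rate. For $5/3<\gamma<1+2/\sqrt3$ outside a countable set, the radial implosions of Merle, Raphaël, Rodnianski and Szeftel [12] have $\|P\|_\infty\sim(T-t)^{-\alpha}$, with $\alpha$ arbitrarily close to $2(3-\sqrt3)\gamma/(3\gamma-1)$. This number tends to $1$ as $\gamma\uparrow1+2/\sqrt3$.

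3. We do not settle the endpoint $\rho\in L^\infty_tL^{q_c}$ with large norm, or remove the viscosity restriction for general flows. We use the solution class of [15], and do not treat the external force, rougher data or two-dimensional case of [7].

### Method

Theorem 2 combines velocity moments and Hoff's estimate for $\dot u$ [8] with the effective velocity of [7, 13]. Lemma 4 is a $p$-ellipticity computation of the kind developed by Cialdea and Maz'ya and by Dindoš, Li and Pipher [6].

The main new step is Proposition 5. Lions [11] and Desjardins [5] use the transport equation for $\nu\log\rho+\Delta^{-1}\operatorname{div}(\rho u)$. At critical regularity the second term is not controlled in $L^\infty$. For each density level $R$, we truncate its kernel at the length $R^{-\beta}$ given by (2), and then integrate over all levels. The resulting functional satisfies a *linear* differential inequality.

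## 2. Preliminaries

Constants $c,C>0$ may depend on $a,\gamma,\mu,\lambda,p$ and, on $\mathbb T^3$ only, on the mass and initial energy. The mass $M=\int\rho$ is conserved, and the energy $\int(\frac12\rho|u|^2+\frac P{\gamma-1})$ is nonincreasing.

For $f\in D^1$,
$$\|f\|_6^2\le C\Big(\|\nabla f\|_2^2+\int\rho|f|^2\Big). \tag{6}$$
On $\mathbb R^3$ this is Sobolev's inequality. On $\mathbb T^3$, the set $U=\{\rho>M/2\}$ satisfies $M/2\le\|\rho\|_\gamma|U|^{1-1/\gamma}$, so $|U|\ge c$. The mean $\bar f$ obeys
$$|U||\bar f|^2\le2\|f-\bar f\|_2^2+\frac4M\int\rho|f|^2,$$
and (6) follows from the Sobolev–Poincaré inequality.

Set
$$X=\int\rho|u|^p,\qquad D=\int|u|^{p-2}|\nabla u|^2 .$$
Applying (6) to $|u|^{p/2}$ gives
$$\|u\|_{3p}^p\le C(D+X). \tag{7}$$

**Lemma 4.** *If $p$ is admissible, or if $p>3$ and $\operatorname{curl}u=0$, then*
$$X'+cD\le C\int P^2|u|^{p-2}. \tag{8}$$

*Proof.* Let $V=|u|^{p-2}u$. Testing (1) with $V$ gives
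$$\frac1pX'-\int Lu\cdot V=\int P\operatorname{div}V\le CD^{1/2}\Big(\int P^2|u|^{p-2}\Big)^{1/2}.$$
It suffices to show $-\int Lu\cdot V\ge cD$. If $\operatorname{curl}u=0$, then $Lu=\nu\Delta u$ and this is immediate.

In general, put $\omega=\nu/\mu>1$. Since $\int\partial_ju_i\,\partial_iV_j=\int\operatorname{div}u\operatorname{div}V$, for every real $\tau$ we have
$$-\frac1\mu\int Lu\cdot V=\int\Big[\nabla u:\nabla V+\tau\,\partial_ju_i\,\partial_iV_j+(\omega-1-\tau)\operatorname{div}u\operatorname{div}V\Big].$$
The integrand vanishes where $u=0$. At any other point, rotate coordinates so that $u=|u|e_1$. Write $A_{ij}=\partial_ju_i$ and $y=A_{22}+A_{33}$. The matrix $|u|^{2-p}\nabla V$ is $A$ with its first row multiplied by $p-1$. Hence the integrand is $|u|^{p-2}$ times
$$\begin{aligned}&\sum_{j=2,3}\big[(p-1)A_{1j}^2+p\tau A_{1j}A_{j1}+A_{j1}^2\big]+\big[A_{23}^2+2\tau A_{23}A_{32}+A_{32}^2\big]\\&\quad+\tfrac{1+\tau}2(A_{22}-A_{33})^2+\Big[\omega(p-1)A_{11}^2+p(\omega-1-\tau)A_{11}y+\big(\omega-\tfrac{1+\tau}2\big)y^2\Big].\end{aligned}$$
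Since $\sigma<1$, this form is positive definite provided
$$0\le\tau<\sigma,\qquad(\omega-1-\tau)^2<\sigma^2\omega\Big(\omega-\frac{1+\tau}2\Big). \tag{9}$$
If $\omega<1+\sigma$, take $\tau=\omega-1$. Otherwise, observe that at $\tau=\sigma$ the second condition in (9) is equivalent to
$$(1-\sigma)\omega^2-\big(2-\tfrac12\sigma^2\big)\omega+1+\sigma<0 .$$
This holds at $\omega=1+\sigma$, and the larger root of the quadratic is $N(p)$. So it holds for $1+\sigma\le\omega<N(p)$, and any $\tau$ slightly below $\sigma$ satisfies (9). ∎

## 3. Proof of Theorem 2

In this section constants may also depend on $T$, $r_0$, the initial data and the norms in (5). Put $q=3(p-1)/(p-3)>3$ and $r=3p/(p+1)$.

**Step 1: the velocity.** By Hölder's inequality, (7) and Young's inequality,
$$\int P^2|u|^{p-2}\le\|P\|_r^2\|u\|_{3p}^{p-2}\le\delta(D+X)+C_\delta\|P\|_r^p .$$
Hypothesis (5) gives $P\in L^p(0,T;L^r)$. Thus (8), Gronwall's lemma and (7) yield $u\in L^p(0,T;L^{3p})$.

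Let $\bar P=\int P$ on $\mathbb T^3$ and $\bar P=0$ on $\mathbb R^3$. In both cases $\bar P\le C$. Define
$$z=\nu^{-1}\nabla\Delta^{-1}(P-\bar P),\qquad v=u-z,\qquad w=\dot u .$$
Then
$$Lv=\rho w,\qquad \nu\operatorname{div}u=P-\bar P+\nu\operatorname{div}v. \tag{10}$$
For $1<k<\infty$, the Calderón–Zygmund and Sobolev inequalities give
$$\|\nabla^2v\|_k\le C_k\|\rho w\|_k,\qquad\|\nabla z\|_k\le C_k\|P\|_k,\qquad\|z\|_{3p}\le C\|P\|_r .$$
In particular, $v\in L^p(0,T;L^{3p})$.

**Step 2: the acceleration.** Write $\rho w_j=\partial_k\Sigma_{jk}$, where
$$\Sigma_{jk}=\mu\partial_ku_j+\big((\lambda+\mu)\operatorname{div}u-P\big)\delta_{jk}.$$
In distributions,
$$\partial_t(\rho w_j)+\operatorname{div}(\rho w_ju)=\partial_k\big(\dot\Sigma_{jk}+\Sigma_{jk}\operatorname{div}u-\Sigma_{jl}\partial_lu_k\big).$$
The material derivative of $\partial_ku_j$ is $\partial_kw_j-\partial_ku_l\,\partial_lu_j$, and $\dot P=-\gamma P\operatorname{div}u$. So the right side equals $(Lw+\operatorname{div}F)_j$, with $|F|\le C(|\nabla u|^2+P^2)$.

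On compact subintervals of $[0,T)$ we have $w\in L^2_tD^1$, $(\rho w)_t\in L^2_t(D^1)^*$ and $\rho_t\in L^\infty_tL^{3/2}$. Mollification in time therefore justifies testing with $w$. For $Y=\int\rho|w|^2$ we obtain
$$Y'+\mu\|\nabla w\|_2^2\le C\|\nabla v\|_4^4+C\|P\|_4^4. \tag{11}$$
The quantity $\Pi=\int P^3$ satisfies $\Pi'=-(3\gamma-1)\int P^3\operatorname{div}u$. By (10) and Young's inequality,
$$\Pi'+c\|P\|_4^4\le C\Pi+C\|\nabla v\|_4^4. \tag{12}$$

Integration by parts gives $\int|\nabla v|^4\le C\int|v||\nabla v|^2|\nabla^2v|$. Hence
$$\|\nabla v\|_4^2\le C\|v\|_{3p}\|\rho w\|_k,\qquad\frac1k=\frac12-\frac1{3p}.$$
By the choice of $q$, we have $\frac1k=\frac{1-1/p}q+\frac1p+\frac{1-2/p}6$. Hölder's inequality then gives
$$\|\rho w\|_k\le\|\rho\|_q^{1-1/p}\,Y^{1/p}\,\|w\|_6^{1-2/p}.$$
Using (5), (6) and Young's inequality, we find
$$\|\nabla v\|_4^4\le\delta\|\nabla w\|_2^2+C_\delta\big(1+\|v\|_{3p}^p\big)Y. \tag{13}$$
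Add a large multiple of (12) to (11) to absorb $\|P\|_4^4$, and then apply (13) with small $\delta$. Gronwall's lemma, (6) and (13) yield
$$\sup_{t<T}Y+\int_0^T\big(\|w\|_6^2+\|\nabla v\|_4^4\big)\,dt<\infty. \tag{14}$$

**Step 3: the density is bounded.** Now let $1/k=1/(2q)+1/6$. Since $q>3$, we have $k>3$. By Morrey's inequality,
$$\|\nabla v\|_\infty\le C\big(\|\nabla v\|_4+\|\rho w\|_k\big)\le C\big(\|\nabla v\|_4+\|\rho\|_\infty^{1/2}\|\rho\|_q^{1/2}\|w\|_6\big). \tag{15}$$
Particle paths are well defined before $T$, because $u\in L^2_{\rm loc}([0,T);W^{1,\infty})$. On each path the density is either always zero or always positive. In the second case, (10) and (15) give
$$\nu\frac d{dt}\log\rho\le-a\rho^\gamma+\|\rho\|_\infty+f(t),\qquad f=C\big(1+\|\nabla v\|_4+\|w\|_6^2\big)\in L^1(0,T).$$
Fix $t_1<T$ and let $\rho^*=\sup_{t\le t_1}\|\rho(t)\|_\infty$. For $t\le t_1$, the right side is at most $f$ whenever $a\rho^\gamma\ge\rho^*$. Therefore
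$$\rho^*\le\max\big\{\|\rho_0\|_\infty,(\rho^*/a)^{1/\gamma}\big\}\exp\big(\|f\|_{L^1(0,T)}/\nu\big).$$
As $\gamma>1$, this bounds $\rho^*$ independently of $t_1$.

**Step 4: the remaining norms.** We now have $\nabla v\in L^1(0,T;L^\infty)$ and $\nabla^2v\in L^\infty(0,T;L^2)\cap L^2(0,T;L^6)$. The logarithmic inequality of Beale–Kato–Majda type [1, 9] gives
$$\|\nabla z\|_\infty\le C\big(1+\|P\|_2+\|P\|_\infty\big)\log\big(e+\|\nabla P\|_{r_0}\big)\le C\log\big(e+\|\nabla\rho\|_{r_0}\big).$$
Differentiate the mass equation and use (10). For $k\in\{2,r_0\}$ this gives
$$\frac d{dt}\|\nabla\rho\|_k\le C\big(1+\|\nabla v\|_\infty+\|\nabla z\|_\infty\big)\|\nabla\rho\|_k+C\|\nabla^2v\|_k .$$
Gronwall's lemma for $\log(e+\|\nabla\rho\|_{r_0})$ bounds $\|\nabla\rho\|_{r_0}$. The case $k=2$ then bounds $\|\nabla\rho\|_2$. Finally, (1) gives
$$\|\nabla^2u\|_2\le C\big(\|\rho w\|_2+\|\nabla P\|_2\big),\qquad\mu\|\nabla u\|_2^2\le Y^{1/2}\|\sqrt\rho\,u\|_2+C\|P\|_2\|\nabla u\|_2 .$$
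Together with (6), these estimates bound (3). ∎

## 4. A functional built from density levels

For $\varepsilon>0$ define
$$\Lambda(t)=\min\big\{R\ge0:\ \|\rho(t)\mathbf 1_{\{\rho(t)>R\}}\|_{q_c}\le\varepsilon\big\}.$$
The minimum exists by monotone convergence, and $\Lambda\le\|\rho\|_\infty$. Its role resembles that of the dissipation wavenumber of Cheskidov and Shvydkoy [2].

**Proposition 5.** *Let $p\ge p_\gamma$ be admissible, and put*
$$m=1+\frac{p(\gamma-1)}2,\qquad n=m+\gamma,\qquad E=\int\big(\rho+\rho^m+\rho|u|^p\big).$$
*There are constants $\varepsilon,c,C,C_0>0$, with the dependence stated in Section 2, such that every strong solution admits a locally absolutely continuous function $Z$ on $[0,T)$ satisfying*
$$cE\le Z\le CE,\qquad Z'+c\int\rho^n\le C_0(1+\Lambda^\gamma)Z. \tag{16}$$

*Proof.* Since $p\ge p_c$, we have $m\ge3\beta$. Regard functions on $\mathbb T^3$ as periodic functions on $\mathbb R^3$. Let $\mathcal Mf$ be the centered Hardy–Littlewood maximal function of $|f|$. Let $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$, taken to be zero on constants in the periodic case. Both operators are bounded on $L^k(\Omega)$ for $1<k<\infty$.

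**Step 1: auxiliary functions.** Define
$$h=\big(\nu^{-1}\mathcal M(\rho u)\big)^{1/\beta},\qquad H=h+e\rho,\qquad J=\int\rho^{\gamma+1}|u|^p,$$
$$b=h+\sum_{i,j}\Big[\big(\mathcal M\mathcal R_{ij}(\rho u_i)\big)^{1/\beta}+\big(\mathcal M\mathcal R_{ij}(\rho u_iu_j)\big)^{1/\gamma}\Big].$$
Where $\rho>0$, let $\xi=|u|\rho^{-(\gamma-1)/2}$, a constant multiple of the Mach number. Then
$$\rho|u|=\rho^\beta\xi,\qquad\rho|u|^2=\rho^\gamma\xi^2,\qquad X=\int\rho^m\xi^p,\qquad J=\int\rho^n\xi^p.$$
The boundedness of $\mathcal M$ and $\mathcal R_{ij}$ gives
$$\int h^m\le C\int\rho^m\xi^{m/\beta},\qquad\int b^n\le C\int\rho^n\big(\xi^{n/\beta}+\xi^{2n/\gamma}\big).$$
We have $m/\beta<n/\beta<2n/\gamma\le p$, the last inequality being equivalent to $p\ge2\gamma+2$. Also $P^2|u|^{p-2}=a^2\rho^n\xi^{p-2}$. For $0<k\le p$ and any $\delta>0$, we have $\xi^k\le\delta+C_\delta\xi^p$. Consequently,
$$\int h^m\le\delta\int\rho^m+C_\delta X, \tag{17}$$
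$$\int b^n+\int P^2|u|^{p-2}\le\delta\int\rho^n+C_\delta J. \tag{18}$$
In particular, $\int H^m\le CE$.

**Step 2: the functional.** Fix a nonnegative radial $\phi\in C_c^\infty(B_1)$ with integral one. For $R\ge1$, put $\ell=R^{-\beta}$ and $\phi_\ell=\ell^{-3}\phi(\cdot/\ell)$. Define
$$S_Rf=\phi_\ell*f,\qquad K_R(x)=\frac x{4\pi|x|^3}\int_{|y|>|x|}\phi_\ell(y)\,dy .$$
By Newton's theorem, convolution with $K_R$ is the operator $\nabla\Delta^{-1}(I-S_R)$. Set
$$\psi_R=\sum_iK_R^i*(\rho u_i),\qquad\theta_R=\nu\log(\rho/R)+\psi_R,$$
with $\theta_R=-\infty$ where $\rho=0$. Our functional is
$$\Phi(t)=\int_\Omega\int_1^\infty R^{m-2}\rho\,(\theta_R)_+\,dR\,dx .$$

The kernel $|K_R|$ is bounded by $\mathbf 1_{B_\ell}/(4\pi|x|^2)$, which is radially decreasing and has integral $\ell$. Hence
$$|\psi_R|\le\ell\,\mathcal M(\rho u)=\nu(h/R)^\beta. \tag{19}$$
This has two pointwise consequences.

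- **(i)** If $\theta_R>0$, then $R<H$. Indeed, $R\ge H$ implies $\psi_R\le\nu$ and $\log(\rho/R)\le-1$.
- **(ii)** If $\rho\ge2e^2\max\{1,h\}$, then $\theta_R\ge\nu$ for all $R\in[\rho/(2e^2),\rho/e^2]$, and this interval lies in $[1,\infty)$.

Where the hypothesis of (ii) fails, $\rho^k\le C(\rho+h^k)$ for $k=m,n$. Thus (ii) gives
$$\int\rho^m\le C\Big(\Phi+M+\int h^m\Big), \tag{20}$$
$$\int\rho^n\le C\Big(\int_\Omega\int_1^\infty R^{m-2}\rho P\,\mathbf 1_{\{\theta_R>0\}}\,dR\,dx+M+\int h^n\Big). \tag{21}$$
On the other hand, (i) and (19) give
$$\Phi\le\nu\int_\Omega\rho\int_0^HR^{m-2}\Big[\frac\rho R+\Big(\frac hR\Big)^\beta\Big]dR\,dx\le C\int H^m.$$
The inner integral converges because $m-1>\beta>1$. Combining this with (20) and (17), for small $\delta$, we obtain
$$cE\le M+\Phi+X\le CE. \tag{22}$$

**Step 3: the evolution of $\Phi$.** Write the momentum equation as
$$(\rho u)_t+\operatorname{div}(\rho u\otimes u)=\nabla(\nu\operatorname{div}u-P)-\mu\operatorname{curl}\operatorname{curl}u .$$
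Apply $(I-S_R)\Delta^{-1}\operatorname{div}$ and add $u\cdot\nabla\psi_R$. This gives
$$\dot\psi_R=(I-S_R)(\nu\operatorname{div}u-P)+Q_R,$$
where
$$Q_R=\sum_{i,j}\Big[u_j(I-S_R)\mathcal R_{ij}(\rho u_i)-(I-S_R)\mathcal R_{ij}(\rho u_iu_j)\Big].$$
The material derivative of $\log\rho$ is $-\operatorname{div}u$. Therefore, where $\rho>0$,
$$\dot\theta_R+P=S_RP-\nu S_R\operatorname{div}u+Q_R. \tag{23}$$

On a compact time interval, $H$ is bounded, so only a bounded range of $R$ contributes to $\Phi$. By (19), $\rho$ is bounded below on $\{\theta_R\ge0\}$, and these sets have uniformly bounded measure. The first space and time derivatives of $\rho$ and $\psi_R$ are bounded in $L^\infty_tL^2$. The Sobolev chain rule therefore applies and gives
$$\partial_t\big(\rho(\theta_R)_+\big)+\operatorname{div}\big(\rho u(\theta_R)_+\big)=\rho\,\dot\theta_R\mathbf 1_{\{\theta_R>0\}}.$$
Multiply by $R^{m-2}$ and integrate in $x$ and $R$. This shows that $\Phi$ is locally absolutely continuous. Using (23), (21) and (i), we get
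$$\Phi'+c_1\int\rho^n\le CM+C\int b^n+I_1+I_2+I_3, \tag{24}$$
where $I_1,I_2,I_3$ are the integrals over $\{(x,R):1\le R<H(x)\}$ of
$$R^{m-2}\rho\,S_RP,\qquad\nu R^{m-2}\rho\,|S_R\operatorname{div}u|,\qquad R^{m-2}\rho\,|Q_R|,$$
respectively.

**Step 4: the three error terms.**

*The averaged pressure.* Split $P$ at $\rho=\Lambda$. Since $\ell\le1$ and $q_c/\gamma>1$, Hölder's inequality gives
$$S_RP\le a\Lambda^\gamma+C\ell^{-3\gamma/q_c}\varepsilon^\gamma=a\Lambda^\gamma+C\varepsilon^\gamma R^\gamma .$$
Integrating in $R$ and using $\rho\le H$, we obtain
$$I_1\le C\Lambda^\gamma E+C\varepsilon^\gamma\int H^n. \tag{25}$$

*The averaged divergence.* Let $f=|u|^{p/2}$ and $g=\mathcal M(\nabla f)$, so that $\int g^2\le CD$. Write $\langle\cdot\rangle_\ell$ for the average over $B_\ell(x)$. For almost every $x$,
$$\langle f\rangle_\ell\le f(x)+C\int_{B_\ell(x)}\frac{|\nabla f(y)|}{|x-y|^2}\,dy\le f(x)+C\ell g(x).$$
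Move the derivative onto $\phi_\ell$ and apply Jensen's inequality:
$$|S_R\operatorname{div}u|\le C\ell^{-1}\langle f\rangle_\ell^{2/p}\le CR^\beta|u|+CR^{\beta(1-2/p)}g^{2/p}.$$
We have $\rho|u|\le\nu b^\beta$ almost everywhere. The exponents satisfy
$$m-1+\beta=n-\beta,\qquad m+\beta(1-2/p)=n(1-1/p).$$
Integration in $R$ and Young's inequality now give
$$I_2\le C\int\Big(H^{n-\beta}b^\beta+H^{n(1-1/p)}g^{2/p}\Big)\le\delta\int H^n+C_\delta\Big(\int b^n+D\Big). \tag{26}$$

*The commutator.* For any locally integrable $F$, we have $|(I-S_R)F|\le C\mathcal MF$ almost everywhere. Hence
$$\rho|Q_R|\le C\big(\rho|u|\,b^\beta+\rho\,b^\gamma\big)\le C\big(b^{\gamma+1}+Hb^\gamma\big).$$
It follows that
$$I_3\le C\int\big(H^{n-\gamma-1}b^{\gamma+1}+H^{n-\gamma}b^\gamma\big)\le\delta\int H^n+C_\delta\int b^n. \tag{27}$$

**Step 5: closing the estimate.** Insert (25)–(27) into (24), and use $H^n\le C(\rho^n+b^n)$. Fix $\delta$ and $\varepsilon_1$ so small that, for $\varepsilon\le\varepsilon_1$, the coefficient of $\int\rho^n$ on the right is at most $c_1/4$. Then estimate $\int b^n$ by (18), with a new, sufficiently small $\delta$. This gives
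$$\Phi'+\frac{c_1}2\int\rho^n\le C_1(D+J)+C(1+\Lambda^\gamma)E, \tag{28}$$
with constants independent of $\varepsilon\le\varepsilon_1$.

By (8) and (18), there is $c_2>0$ such that, for every $\delta>0$,
$$X'+c_2D\le\delta\int\rho^n+C_\delta J. \tag{29}$$
Set $K=(C_1+1)/c_2$ and $Z=M+\Phi+KX$. By (22), $Z$ is comparable to $E$. Add $K$ times (29), with $\delta=c_1/(4K)$, to (28):
$$Z'+\frac{c_1}4\int\rho^n+D\le C_2J+C(1+\Lambda^\gamma)Z. \tag{30}$$
The constant $C_2$ is still independent of $\varepsilon$.

Finally, split $J$ at $\rho=\Lambda$. Since $q_c=\frac32(\gamma+1)$, Hölder's inequality and (7) give
$$J\le\Lambda^\gamma X+\|\rho\mathbf 1_{\{\rho>\Lambda\}}\|_{q_c}^{\gamma+1}\|u\|_{3p}^p\le\Lambda^\gamma X+C_3\varepsilon^{\gamma+1}(D+X).$$
Choose $\varepsilon\le\varepsilon_1$ with $C_2C_3\varepsilon^{\gamma+1}\le1$. Then (30) implies (16). ∎

## 5. Proofs of Theorem 1 and Corollary 3

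**Lemma 6.** *In the setting of Proposition 5, if $T<\infty$ and $\int_0^T\Lambda^\gamma\,dt<\infty$, then the solution does not blow up at $T$.*

*Proof.* By (16) and Gronwall's lemma, $\rho\in L^\infty(0,T;L^m)\cap L^{m+\gamma}((0,T)\times\Omega)$. Since $m\ge q_c$ and the mass is finite,
$$\rho\in L^\infty(0,T;L^{q_c})\cap L^{q_c+\gamma}((0,T)\times\Omega).$$
We check (5) for the exponent $p_c$, which is admissible because $3<p_c\le p$. First, $3(p_c-1)/(p_c-3)=q_c$. Second,
$$q_1:=\frac{3\gamma p_c}{p_c+1}=q_c+\frac{3\gamma}{p_c+1}.$$
Hölder's inequality therefore gives
$$\|\rho\|_{q_1}^{\gamma p_c}\le\Big(\int\rho^{q_c}\Big)^{(p_c-2)/3}\int\rho^{q_c+\gamma},$$
and the right side is integrable on $(0,T)$. Theorem 2 applies. ∎

**Proof of Theorem 1.** By continuity of $N$, we can choose an admissible $p>p_\gamma$. Then $m>q_c$. Take $\varepsilon$ and $Z$ from Proposition 5.

If $q_c<q<\infty$ and $0<R<\Lambda(t)$, then
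$$\varepsilon^{q_c}<\int_{\{\rho>R\}}\rho^{q_c}\le R^{q_c-q}\|\rho\|_q^q .$$
Letting $R\uparrow\Lambda(t)$ gives
$$\Lambda^\gamma\le C_q\|\rho\|_q^s,\qquad s=\frac{\gamma q}{q-q_c}. \tag{31}$$
This also holds for $q=\infty$, with $s=\gamma$.

Suppose the solution blows up at $T$, and set $A(t)=\int_0^t(1+\Lambda^\gamma)\,d\tau$. By Lemma 6, $A(t)\to\infty$ as $t\uparrow T$. By (16), $Z\le Z(0)e^{C_0A}$. Applying (31) with $q=m$, we find
$$A'\le1+CZ^{\gamma/(m-q_c)}\le Be^{A/\kappa},\qquad\kappa=\frac{m-q_c}{\gamma C_0},$$
where $B$ depends on the initial data. Integrating $A'e^{-A/\kappa}\le B$ from $t$ to $T$ gives $\kappa e^{-A(t)/\kappa}\le B(T-t)$. Hence, for some constant $B'$,
$$\int_0^t\Lambda^\gamma\,d\tau\ge\kappa\log\frac1{T-t}-B'. \tag{32}$$
Together with (31), this proves (a).

For (b), take $c_0=\kappa/2$. If (b) failed, we would have $\Lambda(t)^\gamma\le c_0/(T-t)$ for all $t$ near $T$. This contradicts (32).

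Since $T$ is finite, (4) is incompatible with (a). If $\rho\in C([0,T];L^{q_c})$, compactness gives $\sup_t\|\rho\mathbf 1_{\{\rho>R\}}\|_{q_c}\to0$ as $R\to\infty$, which is incompatible with (b). ∎

**Proof of Corollary 3.** The bound on $\gamma$ is equivalent to $p_c\ge2\gamma+2$. So Proposition 5 applies with $p=p_c$ and $m=q_c$. On $\mathbb R^3$ its constants do not depend on the solution.

Suppose the maximal strong solution blows up at $T<\infty$. The scaling (2) preserves the smallness hypothesis. It multiplies $T$ by $R^{-\gamma}$ and $M$ by $R^{1-q_c}$. Taking $R$ large, we may assume $T\le1$ and $M\le\eta$, so that $E(0)\le2\eta$.

As long as $\|\rho\|_{q_c}\le\varepsilon$, we have $\Lambda=0$, and (16) gives
$$\int\rho^{q_c}\le Ce^{C_0}\eta .$$
Choose $\eta$ so that both $\eta$ and the right side are below $\varepsilon^{q_c}/2$. Since $t\mapsto\|\rho(t)\|_{q_c}$ is continuous, $\Lambda=0$ throughout $[0,T)$. Lemma 6 then rules out blow-up at $T$, a contradiction. ∎
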